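\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notations}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[On doubly matricial operator spaces]{On doubly matricial operator spaces and the Euclidean algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the operator spaces $E$ such that both $E$ and $E^*$ embed completely isometrically in a matrix algebra. They are all Hilbertian, they are indexed by the positive rational numbers, and exactly $2^{n-1}$ of them have dimension $n$. Pisier and Shlyakhtenko determined, up to complete isomorphism, the spaces which are exact together with their duals, and left open the completely isometric problem. Our theorem solves it in the case where both exactness constants are attained in matrix algebras, and it adds new spaces to their list of examples in every dimension $n\ge3$.
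\end{abstract}
\maketitle

Let $E$ be a non-zero complex operator space of finite dimension and let $E^*$ be its operator space dual, so that
\[
M_k(E^*)=CB(E,M_k),\qquad M_k(E)=CB(E^*,M_k).
\]
The space $E$ is \emph{$1$-exact} if, for every $\varepsilon>0$, it is $(1+\varepsilon)$-completely isomorphic to a subspace of a matrix algebra. This property is often lost in passing to the dual, for instance for $E=\ell_\infty^3$, see \cite[Theorem 7]{pisier}. We are interested in the spaces for which one can take $\varepsilon=0$ on both sides.

\begin{definition}
We call $E$ \emph{doubly matricial} if each of $E$ and $E^*$ is completely isometric to a subspace of a matrix algebra.
\end{definition}

\begin{notation}
To coprime positive integers $p,q$ we attach a $p\times q$ matrix $\rho_{p/q}$ of linear forms. Put $\rho_{1/1}=(x_1)$ and, if $\rho_{p/q}$ involves the variables $x_1,\dots,x_n$, put
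\begin{equation}\label{eq:euclid}
\rho_{p/(p+q)}=\begin{pmatrix}\rho_{p/q}&x_{n+1}I_p\end{pmatrix},\qquad
\rho_{(p+q)/q}=\begin{pmatrix}\rho_{p/q}\\ x_{n+1}I_q\end{pmatrix}.
\end{equation}
By the Euclidean algorithm each coprime pair is reached exactly once. We denote by $E_{p/q}\subset M_{p,q}$ the space of values of $\rho_{p/q}$. Thus $E_{1/n}$ and $E_{n/1}$ are the row and column spaces $R_n$ and $C_n$, while
\[
\rho_{2/3}=\begin{pmatrix}x_1&x_3&0\\x_2&0&x_3\end{pmatrix}.
\]
Let $e_1,\dots,e_n$ be the basis of $E_{p/q}$ dual to the variables. We write $t_{p/q}\in M_{q,p}(E_{p/q})$ for the transpose of $\rho_{p/q}$ with each $x_i$ replaced by $e_i$. Inner products and sesquilinear forms are linear in the first variable.
\end{notation}

\begin{theorem}\label{thm:main}
An operator space is doubly matricial if and only if it is completely isometric to some $E_{p/q}$.
\end{theorem}

\begin{remark}
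Pisier and Shlyakhtenko \cite{ps} proved that a space which is exact together with its dual is completely isomorphic to the sum of a row and a column space. They point out that the completely isometric analogue is unknown, and they list the known $1$-exact spaces with $1$-exact dual: $R_n$, $C_n$, $\ell_\infty^2$, $\C\oplus_\infty R_n$, $\C\oplus_\infty C_n$ and their duals. The two-dimensional spaces with a unique operator space structure recently found by Ray \cite{ray} are further examples. Theorem \ref{thm:main} treats the case $\varepsilon=0$ of this problem. It does not classify all $1$-exact spaces with $1$-exact dual.

For $\varepsilon=0$, Gupta and Reza \cite{gr} showed that $\ell_1^2$ does not embed in a matrix algebra. The parallel question for operator systems asks which free spectrahedra have a free spectrahedron as polar dual. If such a set is stable under complex conjugation, its first level is a polyhedron \cite[Corollary 6.3]{ehkm}. Without this assumption few examples are known, see \cite{ep}.
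\end{remark}

\begin{corollary}\label{cor:main}
The spaces $E_{p/q}$ are Hilbertian, no two of them are completely isometric, and $E_{p/q}^*=E_{q/p}$. So there are exactly $2^{n-1}$ doubly matricial spaces of dimension $n$. They are $1$-exact with $1$-exact dual, and only $R_n$ and $C_n$ are among the examples just listed.
\end{corollary}

The proof goes through a series of lemmas. We first show that a doubly matricial space is Hilbertian, and that its norming vectors put a second complex structure on a dense open subset. Comparing $E$ with $E^*$ then yields two commuting families of projections, and from these a torus of symmetries of that structure. The weights of the torus form a tree, which is the pattern of some $\rho_{p/q}$. We start with the examples.

\begin{lemma}\label{lem:examples}
As a scalar matrix of size $pq$, $t=t_{p/q}$ is unitary. Every contraction in $M_{k,l}(E_{p/q})$ has the form $a(t\otimes I_N)b$, where $a$ is a scalar coisometry and $b$ a scalar isometry.
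\end{lemma}

\begin{proof}
For $p=q=1$ this says that a contraction is a corner of a unitary. By transposition it suffices to treat the first step in \eqref{eq:euclid}. The new element is $t'=\binom{t}{e_{n+1}I_p}$. As a scalar matrix it is $t\oplus I_{p^2}$ up to permutations, so it is unitary. An element $x+y\otimes e_{n+1}$, with $x\in M_{k,l}(E_{p/q})$ and $y\in M_{k,l}$, is a contraction if and only if $xx^*+yy^*\otimes I_p\le1$. In that case $x=dx'$ with $d=(1-yy^*)^{1/2}$ and $x'$ a contraction in $M_{k,l}(E_{p/q})$. If $x'=a(t\otimes I_N)b$, then
\[
x+y\otimes e_{n+1}=\begin{pmatrix}da&yb^*\end{pmatrix}(t'\otimes I_N)\,b,
\]
and the first factor is a coisometry.
\end{proof}

For the converse we need a language in which $E$ and $E^*$ play the same role.

\begin{definition}
A \emph{pairing} is a bilinear map $G\times H\to\mathcal K$, $(g,h)\mapsto gh$, of finite-dimensional complex spaces, where $\mathcal K$ is a Hilbert space. For $g,g'\in G$ let $[g,g']$ be the sesquilinear form $(h,h')\mapsto\ip{gh}{g'h'}$ on $H$. Brackets of subspaces denote linear spans. Put $S=[G,G]$, let $s^\dagger$ be the adjoint of a form $s$, and let $C\subset S$ be the cone of positive semidefinite forms.

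The amplified pairing $G^k\times H^k\to\mathcal K$ is $gh=\sum g_ih_i$, and its space of forms is $M_k(S)$. The pairing is \emph{saturated} if, for all $k$, each positive semidefinite form in $M_k(S)$ is a sum of forms $[g,g]$ with $g\in G^k$.
\end{definition}

The forms $[h,h']$ on $G$ are defined in the same way, and $[H,H]$ is the dual of $S$ through $s\mapsto s(h,h')$. The convex cones generated by the $[g,g]$ and by the $[h,h]$ are closed, each being generated by a compact set of non-zero semidefinite forms. Saturation means that they are dual to each other for every $k$, so it is symmetric in $G$ and $H$.

For $\Gamma\subset G$ put $\Gamma^\circ=\{h:\Gamma h=0\}$, and similarly for subsets of $H$. Subspaces of this form will be called \emph{annihilators}. In a saturated pairing the null space of any $x\in C$ is an annihilator. The next lemma is close to the dilation criteria for extreme points in \cite{ehkm}.

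\begin{lemma}\label{lem:faces}
Suppose that the pairing is saturated.
\begin{itemize}
\item[(i)] Its amplifications are saturated, and so are its restrictions to $\Gamma\times H$ and to $G\times V$, for annihilators $\Gamma$ and $V$.
\item[(ii)] For annihilators $\Gamma_1,\Gamma_2\subset G$,
\[
[\Gamma_1,\Gamma_2]=\{s\in S: s(\Gamma_1^\circ,H)=s(H,\Gamma_2^\circ)=0\}=[\Gamma_1,G]\cap[G,\Gamma_2].
\]
\item[(iii)] If $\Gamma$ is an annihilator, $V=\Gamma^\circ$ and $L=[\Gamma,G]$, then
\[
L=[V,H]^\perp,\qquad L\cap L^\dagger=[\Gamma,\Gamma],\qquad L+L^\dagger=[V,V]^\perp .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The claim on amplifications is clear. If a form in $M_k([\Gamma,\Gamma])$ is a sum of forms $[g,g]$, then each $g$ annihilates $(\Gamma^\circ)^k$, so $g\in\Gamma^k$. With the symmetric statement this gives (i).

Let $s$ lie in the middle set of (ii), and let $x_i$ be the sum of the $[g,g]$ over a basis of $\Gamma_i$. Its null space is $\Gamma_i^\circ$, so
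$\left(\begin{smallmatrix}x_1&\varepsilon s\\ \varepsilon s^\dagger&x_2\end{smallmatrix}\right)$
is semidefinite for small $\varepsilon>0$. It is a sum of forms $[g,g]$, necessarily with $g\in\Gamma_1\oplus\Gamma_2$, whence $s\in[\Gamma_1,\Gamma_2]$. The reverse inclusion is trivial. The second equality follows by applying the first to $(\Gamma_1,G)$ and $(G,\Gamma_2)$. Finally (iii) follows from (ii) and from its counterpart $[V,V]=[V,H]\cap[H,V]$.
\end{proof}

We call a pairing \emph{graded} if $G=G^+\oplus G^-$ and $H=H^+\oplus H^-$ are sums of non-zero Hilbert spaces, with $G^+H^+=G^-H^-=0$ and $|gh|=|g||h|$ on $G^\pm\times H^\mp$. Then $E=[G^+,G^-]$ is a space of sesquilinear forms on $H^-\times H^+$, that is, a space of matrices. The space $S$ is its Paulsen system \cite[Chapter 8]{paulsen}. It consists of the forms
\[
(\alpha,e,f,\beta):\ (h,k)\mapsto \alpha\ip{h^-}{k^-}-e(h^-,k^+)-\overline{f(k^-,h^+)}+\beta\ip{h^+}{k^+}
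\]
with $\alpha,\beta\in\C$ and $e,f\in E$. The coordinate $f$ is antilinear, and $(\alpha,e,f,\beta)^\dagger=(\bar\alpha,f,e,\bar\beta)$. The cone $C$ is given by $e=f$, $\alpha,\beta\ge0$ and $\|e\|^2\le\alpha\beta$. Its boundary among Hermitian forms is denoted by $\partial C$. For $s=(\alpha,e,f,\beta)$ we have
\begin{equation}\label{eq:kernel}
s(v,H)=0\iff e(v^-,\cdot)=\beta\ip{v^+}{\cdot}\ \text{ and }\ f(\cdot,v^+)=\bar\alpha\ip{\cdot}{v^-}.
\end{equation}

\begin{lemma}\label{lem:pairing}
Every doubly matricial space is the space $[G^+,G^-]$ of a saturated graded pairing.
\end{lemma}

\begin{proof}
Realize $E$ as a space of forms on $H^-\times H^+$. A complete isometry $E^*\to M_m$ has the form $\varphi\mapsto\varphi(t)$ for a contraction $t\in M_m(E)$. By the extension and factorization theorems for completely contractive maps \cite[Chapter 8]{paulsen}, each contraction in $M_k(E)=CB(E^*,M_k)$ equals $a(t\otimes I_N)b^*$ for scalar contractions $a,b$. View $t$ as an $E$-valued sesquilinear map on $G^+\times G^-=\C^m\times\C^m$ and set
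\[
[g,g']=\bigl(\ip{g^+}{g'^+},\ t(g^+,g'^-),\ t(g'^+,g^-),\ \ip{g^-}{g'^-}\bigr).
\]
As $\|t\|\le1$, the form $[g,g'](h,h')$ on $G\otimes H$ is semidefinite, and so it defines a graded pairing.

A semidefinite element of $M_k(S)$ has diagonal blocks $\alpha,\beta\ge0$ in $M_k$ and off-diagonal block $\alpha^{1/2}e\beta^{1/2}$, with $e$ a contraction in $M_k(E)$. This block equals $a(t\otimes I_N)b^*$ with $aa^*\le\alpha$ and $bb^*\le\beta$. Each of the $N$ copies of $t$ contributes one form $[g,g]$. The remainders $\alpha-aa^*$ and $\beta-bb^*$ are sums of such forms with $g\in(G^\pm)^k$.
\end{proof}

\begin{lemma}\label{lem:hilbert}
In a saturated graded pairing, $E$ is a Hilbert space. Moreover, if $gh=0$ with $g,h\neq0$, then each of the rays $\R_+[g,g]$ and $\R_+[h,h]$ determines the other.
\end{lemma}

\begin{proof}
Let $\|u\|=1$, let $V$ be the null space of $x=(1,u,u,1)$ and let $\Gamma=V^\circ$. Vectors of $V$ satisfy $|v^+|=|v^-|$, so by \eqref{eq:kernel} all elements of $[\Gamma,\Gamma]$ have $\alpha=\beta$. They are therefore the forms $\alpha x+(0,e,f,0)$ with $e,f$ in the complex subspace
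\[
F=\{e\in E: e(v^-,\cdot)=0,\ e(\cdot,v^+)=0\text{ for all }v\in V\}.
\]
Suppose that $F\ne0$. The unit ball meets $u+F$ in a convex body with $u$ in its interior. Choose a boundary point $u_1$ of this body with a unique supporting real hyperplane $u_1+F_1$. The null space $V_1$ of $(1,u_1,u_1,1)$ strictly contains $V$. For $v\in V_1$ the function $\operatorname{Re}e(v^-,v^+)$ attains its maximum over the ball at $u_1$, so it vanishes on $F_1$. Hence $(0,e,e,0)\in[V_1,V_1]^\perp$ for $e\in F_1$.

By Lemma \ref{lem:faces}(iii), applied to $\Gamma\times H$, this form is $y+y^\dagger$ with $y=(\alpha,e',f',\alpha)$ and $y(V_1,H)=0$. Then $\alpha+\bar\alpha=0$, and \eqref{eq:kernel} gives $e(v^-,v^+)=(\alpha+\bar\alpha)|v^+|^2=0$ for $v\in V_1$. As $F_1$ spans $F$ over $\C$, this also holds for $e=u-u_1$. So $V_1\subset V$, a contradiction. Thus $[\Gamma,\Gamma]=\C x$.

Any other non-zero point of $\partial C$ is obtained from such an $x$ by rescaling $H^\pm$, or is a multiple of $(1,0,0,0)$ or $(0,0,0,1)$. So all non-zero proper faces of $C$ are rays. Together with the symmetric fact this proves the second assertion.

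The set $D=\{[g,g']:g^\circ\ne0,\ g'\in G\}$ is constructible and contains $\partial C$. A Hermitian element $[g,g']$ of $D$ vanishes on $g^\circ$ on both sides, so it is a real multiple of $[g,g]\in\partial C$. Let $R$ be the reduced equation of the Zariski closure of $\partial C$ in $S$. It divides the determinant, so for Hermitian $s$ all roots of $\lambda\mapsto R(s-\lambda1)$ are real. Since $D$ contains a dense Zariski open subset of $\{R=0\}$, for general Hermitian $s$ these roots give $\deg R$ distinct points of $D$, hence of $\pm\partial C$. Only the two extreme eigenvalues of $s$ give such points, so $\deg R\le2$. Averaging $R(1,e,e,1)$ over the rotations $e\mapsto\omega e$, $|\omega|=1$, we find a Hermitian form equal to $1$ on the unit sphere of $E$.
\end{proof}

From now on $E$ is doubly matricial of dimension $n$, with the pairing of Lemma \ref{lem:pairing}. The cone $C$ is a Lorentz cone, self-dual for the complex bilinear form
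\begin{equation}\label{eq:B}
B(s,s')=\alpha\beta'+\beta\alpha'-\ip{e}{f'}-\ip{e'}{f}.
\end{equation}
We use $B$ to identify $[H,H]$ with $S$. Then
\begin{equation}\label{eq:sym}
\ip{gh}{g'h'}=B([g,g'],[h,h']).
\end{equation}
The coordinates $\alpha,\beta$ of $[h,h']$ are $\ip{h^+}{h'^+}$ and $\ip{h^-}{h'^-}$, and $[H^+,H^-]=[G^+,G^-]$. So the situation is symmetric in $G$ and $H$. For $0\ne x\in\partial C$ the spaces
\[
\Gamma=\{g:[g,g]\in\R x\},\qquad V=\{h:[h,h]\in\R x\}
\]
are annihilators of each other, and every annihilator other than $0$, $G$ and $H$ arises in this way. By Lemma \ref{lem:faces}, $L=[\Gamma,G]$ satisfies $L\cap L^\dagger=\C x$ and $L+L^\dagger=x^\perp$. Hence $\dim L=n+1$.

\begin{lemma}\label{lem:Y}
There is a smooth irreducible complex variety $Y$ and a diffeomorphism $u$ of $Y$ onto an open subset of $E\setminus\{0\}$, with semialgebraic complement of real codimension at least $2$, such that the spaces $\Gamma_z,V_z,L_z$ attached to $(|u|^2,u,u,1)$, $u=u(z)$, have the following properties.
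\begin{itemize}
\item[(i)] They form algebraic vector bundles on $Y$.
\item[(ii)] If $\gamma$ is a non-vanishing local holomorphic section of $\Gamma$, then the map $z'\mapsto[\gamma(z),\gamma(z')]\in\mathbb P(L_z)$ is a local diffeomorphism at $z'=z$.
\item[(iii)] We have $L_z=L_z^\perp=[V_z,H]$, and for some subspace $A_z\perp u$ of $E$,
\[
L_z=\{(\alpha,e,f,\beta):\ e\in\beta u+A_z,\ f\perp A_z,\ \alpha=\ip uf\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The annihilators $V\ne0,H$ with given $\dim V$ and $\dim V^\circ$ form a constructible subset of a Grassmannian. Split these sets into finitely many smooth irreducible varieties. They map smoothly and semialgebraically to the sphere $S^{2n}$ of rays of $\partial C$, and together they map bijectively. Each map is an immersion: differentiating $x(v,\cdot)=0$ shows that $\dot x\in\R x$ forces $\dot v\in V$. The varieties of dimension $n$ therefore have open images. The others cover a set of real dimension at most $2n-2$, which does not disconnect the sphere. So exactly one has dimension $n$. Removing from it the points with $\alpha\beta=0$ gives $Y$, and (i) holds because the ranks are constant.

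For $x=[\gamma,\gamma]$ we have $\dot x=[\gamma,\dot\gamma]+[\gamma,\dot\gamma]^\dagger$. So the map in (ii) is an immersion between manifolds of the same dimension. The form $[\gamma(z),\gamma(z')]$ is $B$-isotropic for $z=z'$. It is holomorphic in $z$ and antiholomorphic in $z'$, so it is always isotropic. By (ii), $L_z$ is isotropic, whence $L_z=L_z^\perp=[V_z,H]$.

Now $L_z=[\Gamma_z,G^-]\oplus[\Gamma_z,G^+]$. The first summand consists of forms $(0,e,0,\beta)$ and contains $(0,u,0,1)$, so it is given by a condition $e\in\beta u+A_z$. The second is its $B$-orthogonal among the forms $(\alpha,0,f,0)$. It contains $(|u|^2,0,u,0)$, so $u\perp A_z$.
\end{proof}

Unless stated otherwise, the words holomorphic and regular refer to $Y$, whose complex structure is in general not that of $E$. We freely replace $Y$ by a dense Zariski open subset. The spaces $L_z$ are the twistor description of an orthogonal complex structure, as in \cite{bsv}, and the exterior multiplication used next underlies the operator spaces of Neal and Russo \cite{nr}.

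Let $d=\dim A_z$ and $W=\Lambda^{d+1}E\oplus\Lambda^dE$. For $(\zeta,\eta)\in W$ define $\zeta/\eta\in E$ by $\ip{\zeta/\eta}{e}=\ip{\zeta}{e\wedge\eta}$, and put
\[
[(\zeta,\eta),(\zeta',\eta')]=\bigl(\ip{\zeta}{\zeta'},\ \zeta/\eta',\ \zeta'/\eta,\ \ip{\eta}{\eta'}\bigr)\in S.
\]
Let $\eta(z)$ be a regular generator of $\Lambda^dA_z$. Since $L$ is an algebraic bundle, the class of $u$ modulo $A_z$ is regular, and so is
\[
\psi(z)=(u\wedge\eta,\eta).
\]
Let $W_0$ be the span of $\psi(Y)$ and put $x(z,z')=[\psi(z),\psi(z')]$.

\begin{lemma}\label{lem:line}
For all $z,z'\in Y$ the space $[\Gamma_z,\Gamma_{z'}]=[V_z,V_{z'}]=L_z\cap L_{z'}^\dagger$ is a line, spanned by $x(z,z')$.
\end{lemma}

\begin{proof}
The equalities come from Lemma \ref{lem:faces}(ii). The dimension of the first space is lower semicontinuous and that of the last is upper semicontinuous. So it is constant, equal to its value $1$ on the diagonal. Lemma \ref{lem:Y}(iii) shows that $x(z,z')\in L_z$, and $x(z,z')^\dagger=x(z',z)\in L_{z'}$.

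Write $\psi(z)=(\zeta,\eta)$ and $\psi(z')=(\zeta',\eta')$. If $\zeta/\eta'=0$, some non-zero $f\in A_{z'}$ is orthogonal to $A_z+\C u(z)$, and $(0,0,f,0)$ lies on the line. Likewise, if $\zeta'/\eta=0$, the line contains a non-zero $(0,e,0,0)$. These cannot both happen, so $x(z,z')\ne0$.
\end{proof}

For $g\in\Gamma_z$ and $g'\in\Gamma_{z'}$ we may thus write $[g,g']=M(g,g')\,x(z,z')$. We give each $\Gamma_z$ the inner product $M$. Fix $o\in Y$. On a Zariski neighbourhood of $o$, each $c\in\Gamma_o$ extends to a unique regular section $c(z)\in\Gamma_z$ with $M(c(z),\cdot)=M(c,\cdot)$ on $\Gamma_o$. Define operators $M_{z,z'}$ on $\Gamma_o$ by
\[
M(M_{z,z'}c,c')=M(c(z),c'(z')).
\]
Then $M_{z,o}=M_{o,z'}=1$. We use the same notation for $V$. By Lemma \ref{lem:Y}(ii) the $x(z,z')$ with $z'$ near $z$ span $L_z$, and
\begin{equation}\label{eq:single}
[\gamma,G]=[v,H]=L_z\qquad\text{for all non-zero }\gamma\in\Gamma_z,\ v\in V_z .
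\end{equation}

\begin{lemma}\label{lem:flat}
There are linear maps $j:W_0\to G$ and $j':W_0\to H$ which preserve the brackets.
\end{lemma}

\begin{proof}
By symmetry it suffices to find $j$. Call a unit vector $c\in\Gamma_o$ \emph{special} if it is an eigenvector of all the $M_{z,z'}$. Its eigenvalue is $m(z,z')=M(c(z),c(z'))$. Only finitely many functions $m$ occur, and we choose one special vector for each. We claim that for $z_1,z_2$ near $o$ one of the chosen vectors satisfies
\begin{equation}\label{eq:meet}
c(z_1)H\cap c(z_2)H\neq0 .
\end{equation}

Let $k=3+2(\dim\Gamma_o)^2$. Take $z_3=o$, and take $z_4,\dots,z_k$ near $o$ so that the $M_{z_i,z_l}$ span the same space as all the $M_{z,z'}$. The pairing $(\bigoplus\Gamma_{z_i})\times H^k$ is saturated. Put $x_{il}=x(z_i,z_l)$. Then the cones $D$ and $D'$ of Hermitian $k\times k$ matrices, generated respectively by the $(M(\gamma_i,\gamma_l))$ and by the $(x_{il}(h_i,h_l))$, have non-empty interiors and are dual to each other under $\sum y_{il}\xi_{il}$. Say that $\gamma\neq0$ is \emph{normal} at $\xi\in\partial D'$ if its matrix is orthogonal to $\xi$. Let $\kappa$ be the maximum of $|M(\gamma_1,\gamma_2)|$ over unit vectors; it is close to $1$. Then
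\[
\xi_0=\begin{pmatrix}\kappa&-1\\-1&\kappa\end{pmatrix}\oplus I_{k-2}
\]
lies on $\partial D'$. A vector $\gamma$ is normal there exactly when it is a multiple of $(\gamma_1,\gamma_2,0,\dots,0)$, with $\gamma_1,\gamma_2$ unit vectors and $M(\gamma_1,\gamma_2)=\kappa$.

There are points $\xi\in\partial D'$ arbitrarily near $\xi_0$ with a normal vector having no zero component. Otherwise a neighbourhood of $\xi_0$ in $\partial D'$ is covered by the $k$ closed sets where some normal vector has $\gamma_l=0$, and one of them has an interior point $\xi$. Let $\gamma$ be such a normal vector at $\xi$. Near $\xi$ the hypersurface $\partial D'$ coincides with the boundary of the larger cone defined by the vectors with vanishing $l$-th component. So small changes of the $l$-th row and column of $\xi$ stay in $D'$, and they stay orthogonal to $\gamma$. The matrix units in positions $(i,l)$ therefore lie in $[\gamma^\circ,\gamma^\circ]$, which is orthogonal to every $[\gamma,g]$. This gives $M(\gamma_i,\Gamma_{z_l})=0$ for all $i$. As the $M_{z_i,z_l}$ are invertible, $\gamma=0$, a contradiction.

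Let then $\gamma$, without zero component, be normal at a point $\xi=\sum_\nu[h^\nu,h^\nu]$ near $\xi_0$. We have $\sum_i\gamma_ih_i^\nu=0$. Take the inner product with $gh_r^\nu$, where $g\in\Gamma_{z_l}$, and sum over $\nu$:
\[
\sum_iM(\gamma_i,g)\,\xi^{(l)}_{ir}=0,\qquad \xi^{(l)}_{ir}=\sum_\nu x_{il}(h_i^\nu,h_r^\nu).
\]
We may take the $h_i^\nu$ in a fixed complement of $V_o$, on which the $x_{ii}$ are uniformly definite. Then $\sum|h_i^\nu|^2$ is bounded, so $\xi^{(l)}$ is close to $\xi$ and has rank at least $k-1$. Writing $\gamma_i=c_i(z_i)$, we conclude that for each $l$ the $k$ vectors $M_{z_i,z_l}c_i$ are proportional. For $l=3$ this says that the $c_i$ are multiples of one unit vector $c$. For the other $l$, comparison with $i=3$ shows that $c$ is special.

Letting $\xi$ tend to $\xi_0$, we find one of the functions $m$ with $|m(z_1,z_2)|^2=\kappa^2m(z_1,z_1)m(z_2,z_2)$. For the corresponding chosen $c$, some $(\lambda_1c(z_1),\lambda_2c(z_2),0,\dots,0)$ is normal at $\xi_0$. Among the terms $[h,h]$ of a decomposition of $\xi_0$ there is one with $c(z_1)h_1\ne0$, and this proves \eqref{eq:meet}.

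The spaces $c(z)H$ have constant dimension, so \eqref{eq:meet} is a Zariski closed condition on $(z_1,z_2)$. One chosen $c$ therefore satisfies it for all pairs. By \eqref{eq:sym} its function $m$ is a nowhere vanishing regular function on $Y\times\overline Y$. By Rosenlicht's lemma \cite{rosenlicht}, a unit on a product of irreducible varieties is a product of units on the factors. As $m(z,o)=m(o,z')=1$, we get $m=1$, that is, $[c(z),c(z')]=[\psi(z),\psi(z')]$. Since $[g,g]=0$ implies $g=0$, the rule $\psi(z)\mapsto c(z)$ extends linearly.
\end{proof}

\begin{lemma}\label{lem:commute}
After shrinking $Y$, there are non-vanishing regular sections $\gamma$ of $\Gamma$ and $v$ of $V$ with the following property. For all $z,w\in Y$ the orthogonal projections $P_z$ onto $\gamma(z)H$ and $Q_w$ onto $Gv(w)$ commute, and $P_zQ_w$ has rank $n$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma_z$ and $v\in V_w$ be non-zero, and let $P_\gamma$ be the projection onto $\gamma H$. By \eqref{eq:sym} and \eqref{eq:single}, the inner product between $\gamma H$ and $Gv$ has the same rank as $B$ on $L_z\times L_w^\dagger$. This rank is $n$ by Lemma \ref{lem:line}. So $\dim(\gamma H\cap Gv)\le n$, with equality if and only if $P_\gamma(Gv)\subset Gv$, that is, if and only if the two projections commute. Call the pair $(\gamma,v)$ \emph{good} in this case.

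Let $O$ be a small Euclidean neighbourhood of $o$ and let $w\in O$. Each triple $z\in O$, $\gamma\in\Gamma_z$ of norm one, $g\in G$ defines a Hermitian form $N(v)=|P_\gamma(gv)|^2$ on $V_w$. Call $v$ \emph{dominant} if it lies in the top eigenspace of each of these forms, with respect to $M$. Define dominant vectors of $\Gamma_z$ symmetrically. We first show that non-zero dominant vectors exist.

Take $k\le\dim V_o$ such triples, with forms $N_i$, and let $\lambda$ be the top eigenvalue of $\sum N_i$. On $H^k\oplus V_w$ consider the form
\[
\sum_i\bigl(|\gamma_ih_i+g_iv|^2-|g_iv|^2\bigr)+\lambda M(v,v).
\]
Its minimum over $h$ is $\lambda M(v,v)-\sum N_i(v)\ge0$. It is a form of the saturated pairing $G^{k+1}\times(H^k\oplus V_w)$, so it equals $\sum_\nu|\sum_i\gamma_i^\nu h_i+g^\nu v|^2$ for suitable vectors. Putting $v=0$ gives
\begin{equation}\label{eq:gram}
\gamma_i^\nu\in\Gamma_{z_i},\qquad\sum_\nu M(\gamma_i^\nu,\gamma_l^\nu)=\delta_{il}.
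\end{equation}
If $v$ is in the top eigenspace of $\sum N_i$ and $\gamma_ih_i=-P_{\gamma_i}(g_iv)$, then
\begin{equation}\label{eq:relation}
\sum_i\gamma_i^\nu h_i+g^\nu v=0\qquad\text{for all }\nu .
\end{equation}
Taking the inner product with $gv'$, for $g\in G$ and $v'\in V_w$, we see that $\sum_i[\gamma_i^\nu,g](h_i,v')$ equals $M(v,v')$ times a constant independent of $v$ and $v'$.

If $O$ is small, the tuples $([\gamma_i^\nu,g])_i$ span $\bigoplus L_{z_i}$. Indeed, fix in advance points $w_0,\dots,w_n$ such that the $x(o,w_r)$ form a basis of $L_o$, and write $\gamma_l^\nu=c_l^\nu(z_l)$. The operators $M_{z_i,w_r}$ and $M_{z_i,z_l}$ are close to $1$. So by \eqref{eq:gram} the tuple $(\sum_\nu[\gamma_i^\nu,c_l^\nu(w_r)])_i$ is uniformly close to $(\delta_{il}\,x(o,w_r))_i$, and these $k(n+1)$ tuples are independent.

We may therefore use the tuple whose only non-zero entry is $[\gamma_i,g_i]$. It shows that $N_i(v,v')$ is a constant times $M(v,v')$. In other words, the top eigenspace of $\sum N_i$ is a joint eigenspace of the $N_i$. Rescaling the $g_i$, the same holds for $\sum\theta_iN_i$ whenever all $\theta_i>0$. There are finitely many joint eigenspaces and the top one is always unique, so it does not depend on $\theta$. Letting $\theta$ approach the axes, we see that it lies in the top eigenspace of each $N_i$. Thus any $\dim V_w$ of our top eigenspaces have non-zero intersection, and hence all of them do.

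Next, two dominant vectors $\gamma,v$ form a good pair. Given $g$, let $\gamma h=-P_\gamma(gv)$. By \eqref{eq:relation} with $k=1$ there is a unit vector $\gamma'\in\Gamma_z$ with $\gamma'h\in Gv$. The norm $|\gamma'h|$ is the same for all unit vectors of $\Gamma_z$. So the dominance of $\gamma$ gives $\gamma h\in Gv$, as required.

Conversely, suppose that for each $z\in O$ a unit vector $v\in V_w$ forms a good pair with some unit vector $\gamma\in\Gamma_z$. Then $v$ is dominant. Indeed $N$ depends only on $z$ and on the class of $[\gamma,g]$ modulo $L_w^\dagger$, so by \eqref{eq:single} it suffices to consider this $\gamma$. Replacing $g$ by $g'$, where $g'v=P_\gamma(gv)$, does not change the class. Then $N(v')\le|g'v'|^2=|g'v|^2=N(v)$ for all unit vectors $v'\in V_w$.

Finally, the lines $\C v\subset V_w$, $w\in Y$, which form a good pair with every dominant $\gamma$ over $O$ make up a closed subvariety of the bundle $\mathbb P(V)$. Its fibres over $O$ are the non-empty linear spaces of dominant lines. So its general fibre is a linear space, and it has a rational section $v$. Choose $\gamma$ symmetrically. The pair $(\gamma(z),v(w))$ is good for $z,w\in O$, hence always, since the condition is Zariski closed.
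\end{proof}

\begin{lemma}\label{lem:liouville}
Let $U$ be an operator on $\mathcal K$ commuting with all the $Q_w$, and let $g\in G^+$, $g'\in G^-$. Then $\ip{U(gv)}{g'v}/|v^-|^2$, where $v=v(w)$, is an antilinear function of $u(w)$.
\end{lemma}

\begin{proof}
Rescale $v$ smoothly so that $|v^-|=1$. Then $[v,v]=(|u|^2,u,u,1)$. Put $\Phi(h,h')=\ip{U(gh)}{g'h'}$ and $\hat e=(0,e,0,0)$. At a given $w$ we have $U(gv)=g_1v$ and $U^*(g'v)=g_2v$ for some $g_1,g_2\in G$. Reducing $[g_1,g']$ modulo $L_w$ and $[g,g_2]$ modulo $L_w^\dagger$, we get
\[
\Phi(v,h)=B(\hat e_1,[v,h]),\qquad\Phi(h,v)=B(\hat e_2,[h,v]).
\]
By Lemma \ref{lem:Y}(iii), we may change $e_1$ by a vector of $A_w$ and $e_2$ by a vector of $(A_w+\C u)^\perp$. Taking $h=v$ gives $e_1-e_2\perp u$, so we can arrange that $e_1=e_2$. The derivative of $\Phi(v,v)$ at $w$ is then
\[
B(\hat e_1,[\dot v,v]+[v,\dot v])=-\ip{e_1}{\dot u}.
\]
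So $\Phi(v,v)$ is antiholomorphic on $u(Y)$ for the complex structure of $E$. It is bounded by a constant times $|v^+|=|u|$. Closed subsets of $\C^n$ of zero $(2n-1)$-dimensional Hausdorff measure are removable for locally bounded holomorphic functions \cite{shiffman}. The function thus extends to $E$, and it is antilinear by Liouville's theorem.
\end{proof}

We can now produce the symmetries. The splitting into tensor factors by two commuting families of projections, in the third step below, is familiar from \cite{bv}.

\begin{lemma}\label{lem:torus}
There is an orthonormal basis $e_1,\dots,e_n$ of $E$ such that $W_0$ is spanned by monomials $e_I=\bigwedge_{i\in I}e_i$.
\end{lemma}

\begin{proof}
Put $k^\pm(z,w)=\gamma^\pm(z)v(w)=\gamma(z)v^\mp(w)$. These vectors lie in the range of $P_zQ_w$, and $k=k^++k^-$ vanishes for $z=w$. Let $T_z$ be the range of $P_zQ_z$. The map
\[
\theta:\dot z\mapsto\dot\gamma v=-\gamma\dot v
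\]
is a holomorphic map from the tangent bundle of $Y$ to the bundle $(T_z)$. Differentiating $B([\gamma,\gamma],[\gamma,\gamma])=0$ twice gives
\begin{equation}\label{eq:conformal}
|\theta(\dot z)|=|\gamma^-|\,|v^-|\,|\dot u| .
\end{equation}
In particular $\theta$ is an isomorphism.

\emph{Step 1: the base point.} Let $\mathfrak C$ be the unital $C^*$-algebra generated by all $P_z$ and $Q_z$. Let $\Pi$ run over its minimal central projections with $\Pi T_z\ne0$; this condition does not depend on $z$. We claim that $\Pi k^+(z,z)$ is not identically zero. From $|u|^2=|\gamma^+|^2/|\gamma^-|^2=|u\wedge\eta|^2/|\eta|^2$ we obtain
\[
\ip{\theta(\dot z)}{k^+(z,z)}=|k^+(z,z)|^2\,(\partial\log|u|^2)(\dot z),\qquad \partial|u|^2=\ip{du}{u}.
\]
So $\bar\partial\partial|u|^2=d\ip{du}{u}$ is non-degenerate. If the claim failed, a non-zero local holomorphic vector field in $\theta^{-1}(\Pi T_z)$ would annihilate $|u|^2$. It would then lie in the kernel of $\bar\partial\partial|u|^2$, which is absurd. We choose a new base point $o$ with $\Pi k^+(o,o)\neq0$ for all $\Pi$. We work near $o$ and write $P,Q,T$ for $P_o,Q_o,T_o$.

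\emph{Step 2: the symmetry of $B$.} Put $\sigma_z=P_zP(PP_zP)^{-1}$ and $\tau_w=Q_wQ(QQ_wQ)^{-1}$, the inverses being taken on the ranges of $P$ and $Q$. The operator $\sigma_z$ inverts the projection $P:\gamma(z)H\to\gamma(o)H$, so it is holomorphic in $z$. The same holds for $\tau_w$. The $\sigma$'s commute with the $\tau$'s and with their adjoints, and
\[
k^\pm(z,w)=\sigma_z\tau_w\Delta^\pm(z,w),\qquad\text{where }\Delta^\pm=PQk^\pm\in T.
\]
Let $\Delta=\Delta^++\Delta^-$. At $(o,o)$ it vanishes, and its two partial differentials are $\theta$ and $-\theta$. Rescale the sections so that $M(\gamma(z),\gamma(o))=M(v(w),v(o))=1$, and define operators on $T$ by
\[
X(z,z')=\frac{\sigma_{z'}^*\sigma_z}{M(\gamma(z),\gamma(z'))},\qquad
X'(w,w')=\frac{\tau_{w'}^*\tau_w}{M(v(w),v(w'))}.
\]
They equal $1$ if one argument is $o$, and exchanging the arguments gives the adjoint. By \eqref{eq:sym}, for signs $\epsilon,\delta$ the four numbers
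\[
\ip{X(z,z')X'(w,w')\Delta^\epsilon(z,w)}{\Delta^\delta(z',w')}
\]
are the four terms \eqref{eq:B} of $B(x(z,z'),x(w,w'))$. They are unchanged if we exchange $(z,z')$ with $(w,w')$ and reverse both signs. For $z'=o$ this reads
\[
\ip{X'(w,w')\Delta^\epsilon(z,w)}{\Delta^\delta(o,w')}=\ip{X(w,w')\Delta^{-\epsilon}(w,z)}{\Delta^{-\delta}(w',o)} .
\]
Summing over $\delta$ and differentiating at $w'=o$ gives
\begin{equation}\label{eq:skew}
\Delta^\epsilon(z,w)=-\Delta^{-\epsilon}(w,z).
\end{equation}
Substitute this back and sum over $\epsilon$. For fixed $w$ the $\Delta(z,w)$ span $T$. After renaming the variables we obtain
\begin{equation}\label{eq:XX}
X(z,z')\Delta^\pm(z,o)=X'(z,z')\Delta^\pm(z,o).
\end{equation}

\emph{Step 3: on each $\Pi T$, one of $X$ and $X'$ is scalar.} By analyticity, $\mathfrak C$ is generated by the $P_z,Q_z$ with $z$ near $o$. We have $P_z=\sigma_z(\sigma_z^*\sigma_z)^{-1}\sigma_z^*$, and similarly for $Q_z$. So the values of $X$ and of $X'$ generate two commuting $*$-algebras, which together generate $PQ\mathfrak CPQ$. On $\Pi T$ the latter algebra is simple. Hence $\Pi T$ is an orthogonal sum of copies of a matrix space $M_{r,s}$, on which the values of $X$ generate all left multiplications and those of $X'$ all right multiplications. Exchanging $G$ and $H$ if necessary, assume in this step and the next that $r\ge s$.

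Choose a copy in which $\Delta^+(o,o)$ has a non-zero component. Let $N^\pm(z)\in M_{r,s}$ be the component of $\Delta^\pm(z,o)$, and let $N=N^++N^-$. By \eqref{eq:XX}, $XN^\pm=N^\pm X'$, where $X$ and $X'$ now denote the Hermitian matrices at $(z,z)$. So $X'$ commutes with $N^*N$ and with $(N^+)^*N$.

Choose an isometry $R\in M_{r,s}$ such that some row of $N^+(o)^*R$ has no zero entry, and put $N_0=R\operatorname{diag}(1,\dots,s)$. Only scalars commute with both $N_0^*N_0$ and $N^+(o)^*N_0$, and this property of a pair of matrices is open. The map $N$ vanishes at $o$ and is a submersion there, so it takes all small positive multiples of $N_0$ as values near $o$. Thus $X'(z,z)$ is scalar on a non-empty open set. By polarization every $X'(z,z')$ is scalar on $\Pi T$.

\emph{Step 4: holomorphic coordinates.} Let $U_0$ be any operator on $\Pi T$, extended by zero. It commutes with all $\tau_{w'}^*\tau_w$. So the rule $U\tau_w=\tau_wU_0$ defines an operator on the span of the ranges of the $\tau_w$, with $U^*\tau_w=\tau_wU_0^*$. Extended by zero, $U$ commutes with $Q_w$ for $w$ near $o$, hence for all $w$. Apply Lemma \ref{lem:liouville} with $g=\gamma^+(z)$ and $g'=\gamma^-(z')$. We find a positive function $\lambda$ such that
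\[
\lambda(w)\ip{U_0\Delta^+(z,w)}{\Delta^-(z',w)}
\]
is antilinear in $u(w)$, for all $U_0,z,z'$.

Let $\mathcal L^\pm$ be the finite-dimensional space spanned by the coordinates of the functions $\Pi\Delta^\pm(z,\cdot)$. It is non-zero by Step 1. For bases $(\phi_i^\pm)$ of $\mathcal L^\pm$, the matrix $(\lambda\phi_i^+\overline{\phi_l^-})$ is antilinear in $u$ and has rank at most one. In a linear space of matrices of rank at most one, either all columns or all rows are proportional. So one of the spaces, say $\mathcal L^\epsilon$, is spanned by a single function $\phi$, and $\phi(o)\neq0$ by Step 1.

Write $\Pi\Delta^\epsilon(z,w)=\phi(z)\phi(w)a_\Pi(z)$, with $a_\Pi$ holomorphic. By \eqref{eq:skew} the coordinates of $\phi a_\Pi$ lie in $\mathcal L^{-\epsilon}$. Hence $\lambda|\phi|^2a_\Pi$ is a linear or antilinear function of $u$. Also by \eqref{eq:skew},
\[
\Pi\Delta(z,w)=\phi(z)\phi(w)\bigl(a_\Pi(z)-a_\Pi(w)\bigr),\qquad\text{so}\qquad\Pi\theta=\phi^2\sigma_z\tau_z\,da_\Pi .
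\]
Thus the $a_\Pi$ together form a holomorphic chart. By \eqref{eq:conformal}, the Euclidean metric of $E$ is Hermitian and block diagonal in this chart, with one block for each $\Pi$.

\emph{Step 5: the torus.} Choose linear coordinates on each $\Pi T$ so that the components of the chart are $a_i=\lambda_iu_i$ or $a_i=\lambda_i\bar u_i$, where the linear forms $u_i$ of a given block are orthonormal. Here $\lambda_i>0$ depends only on the point and on the block. On a small open set where no $a_i$ vanishes, put $r_i=\log|a_i|$ and $\vartheta_i=\arg u_i=\pm\arg a_i$.

Let $i,l$ lie in different blocks. Then $d\vartheta_i\perp d\vartheta_l$. So $u_i$ and $u_l$ are not proportional, and $\operatorname{Re}\bigl(c/(u_i\bar u_l)\bigr)$ vanishes identically, where $c$ is their inner product in $E^*$. Hence $c=0$. The $u_i$ are therefore the coordinates in an orthonormal basis, and the field $\partial_l$ which rotates $u_l$ is proportional to the gradient of $\vartheta_l$.

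It follows that $\partial_lr_i=0$ when $i,l$ lie in different blocks. The same holds for $i=l$, since the metric is Hermitian. Within a block we have $r_i-r_l=\log|u_i/u_l|$, so it holds in all cases. Small diagonal rotations of $E$ thus multiply the $a_i$ by constants, and so they are holomorphic.

By Lemma \ref{lem:Y}(ii) and (iii), $A_z$ is the image of $\bar\partial u$ at $z$. Consequently these rotations permute the spaces $A_z$ and the lines $\C\psi(z)$, for $z$ in an open set. These lines span $W_0$, which is therefore invariant under the diagonal torus. Distinct monomials have distinct characters, and the lemma follows.
\end{proof}

Let $\mathcal G$ be the graph whose vertices are the sets $I$ with $e_I\in W_0$. A vertex is \emph{lower} or \emph{upper} according as it has $d$ or $d+1$ elements. Vertices $I$ and $I\sqcup\{i\}$ are joined by an edge labelled $i$. Put $g_I=j(e_I)$ and $h_I=j'(e_I)$. If $J=I\sqcup\{i\}$, then
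\begin{equation}\label{eq:edge}
\begin{gathered}
{}[g_J,g_J]=(1,0,0,0),\qquad[g_I,g_I]=(0,0,0,1),\\
[g_J,g_I]=(0,\pm e_i,0,0).
\end{gathered}
\end{equation}
The bracket of two distinct non-adjacent vertices is zero. The $h_I$ have the same brackets as the $g_I$. So by \eqref{eq:sym} the vectors $g_Jh_I$ and $g_Ih_J$ are opposite unit vectors.

\begin{lemma}\label{lem:forest}
The graph $\mathcal G$ has no cycle.
\end{lemma}

\begin{proof}
We work in the amplification indexed by the vertices. For a set $\mathcal P$ of vertices let $g_{\mathcal P}$ have component $g_\mu$ at $\mu\in\mathcal P$ and zero elsewhere, and put $\Gamma_{\mathcal P}=g_{\mathcal P}^{\circ\circ}$. For an edge $\ell=\{\mu,\nu\}$ let $h_\ell$ have component $h_\nu$ at $\mu$, component $h_\mu$ at $\nu$, and zero elsewhere. Then $g_{\mathcal P}h_\ell=0$ if $\ell\subset\mathcal P$, whereas $g_{\mathcal P}h_\ell\neq0$ if $\mathcal P$ contains just one end of $\ell$.

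Call $\mathcal P$ \emph{pure} if $[\Gamma_{\mathcal P},\Gamma_{\mathcal P}]$ is a line. Let $\mathcal P_1,\mathcal P_2$ be disjoint and pure. The restriction of the pairing to the annihilator $\Gamma_{\mathcal P_1}\oplus\Gamma_{\mathcal P_2}$ is saturated. It becomes graded once we divide the second space by $(\Gamma_{\mathcal P_1}\oplus\Gamma_{\mathcal P_2})^\circ$, so Lemma \ref{lem:hilbert} applies to it. If an edge $\ell$ joins $\mathcal P_1$ to $\mathcal P_2$, then $h_\ell$ is non-zero in this quotient and is annihilated by $\Gamma_{\mathcal P_1\cup\mathcal P_2}\subset\Gamma_{\mathcal P_1}\oplus\Gamma_{\mathcal P_2}$. So $\mathcal P_1\cup\mathcal P_2$ is pure. A single vertex is pure, and by induction so is every path.

A shortest cycle has no chord and has at least four vertices. Cut it into paths $\mathcal P_1,\mathcal P_2$ of at least two vertices each, joined by the edges $\ell$ and $\ell'$. Let $\ell=\{\mu,\nu\}$ with $\mu\in\mathcal P_1$. Let $s$ be the matrix whose only non-zero entry is $[g_\mu,g_\nu]$, in position $(\mu,\nu)$. Then
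\[
s=[g_{\mathcal P_1},g_{\{\nu\}}]=[g_{\{\mu\}},g_{\mathcal P_2}],
\]
so $s\in[\Gamma_{\mathcal P_1},\Gamma_{\mathcal P_2}]$ by Lemma \ref{lem:faces}(ii). Both $h_\ell$ and $h_{\ell'}$ are annihilated by $g_{\mathcal P_1\cup\mathcal P_2}$. By Lemma \ref{lem:hilbert} they define the same ray of functionals in the graded pairing. But $s(h_\ell,h_\ell)=-1$ and $s(h_{\ell'},h_{\ell'})=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:examples}, every $\varphi\in CB(E_{p/q},M_k)$ has norm $\|\varphi(t_{p/q})\|$. So $\varphi\mapsto\varphi(t_{p/q})$ is a complete isometry of $E_{p/q}^*$ onto $E_{q/p}$, and $E_{p/q}$ is doubly matricial.

Conversely let $E$ be doubly matricial, and keep the preceding notation. The non-zero entries of $\rho_{p/q}$ are the edges of a labelled tree on its rows and columns. By \eqref{eq:euclid}, these trees are the ones obtained from a single edge by repeating one operation: attach a leaf, with one new label, to every vertex on one side. Call them \emph{Euclidean trees}.

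Choose $z$ such that no coordinate of $u=u(z)$ vanishes. Let $\mathcal T$ be the subgraph of $\mathcal G$ induced on the monomials occurring in $\psi(z)=(\zeta,\eta)$. It is determined by $u$ and $A=A_z$, and it is a forest by Lemma \ref{lem:forest}. We show that it is a Euclidean tree. The proof is by induction on $n$, for any $u$ without zero coordinate and any $A\perp u$ whose graph is a forest. The case $n=1$ is clear.

Since $\zeta=u\wedge\eta$, the forest $\mathcal T$ has an edge, hence a leaf. Replacing $A$ by $(A+\C u)^\perp$ replaces each vertex by its complement. So we may assume that the leaf is a lower vertex $I$. If $i$ is the label of its edge, then $\zeta/e_I$ is a non-zero multiple of $e_i$, so $e_i\in A+\C u$. Write $u=u_ie_i+u'$ and decompose orthogonally $A+\C u=\C e_i\oplus\C u'\oplus A'$. Let $(\zeta',\eta')$ be attached to $u'$ and $A'$ in $e_i^\perp$. Up to non-zero factors,
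\[
\zeta=e_i\wedge\zeta',\qquad\eta=\bar u_i\,\zeta'-|u'|^2\,e_i\wedge\eta',
\]
because $\eta$ is the contraction of $\zeta$ with $u$. So $\mathcal T$ is the graph of $(\zeta',\eta')$ with a leaf labelled $i$ attached to every upper vertex. This completes the induction.

After renumbering, $\mathcal T$ is thus the tree of some $\rho_{p/q}$, with the lower vertices as rows. Since it is a tree, we may change the signs of the monomials so that all signs in \eqref{eq:edge} are positive on $\mathcal T$. The $h_I$ and $h_J$, for lower $I$ and upper $J$, are orthonormal systems in $H^-$ and $H^+$. By \eqref{eq:B},
\[
\bigl(e(h_I,h_J)\bigr)_{I,J}=\rho_{p/q}\bigl(\ip{e}{e_1},\dots,\ip{e}{e_n}\bigr)\qquad(e\in E).
\]
This compression is a completely contractive bijection $\pi:E\to E_{p/q}$. On the other hand the matrix $([g_\mu,g_\nu])_{\mu,\nu\in\mathcal T}$ is semidefinite. By \eqref{eq:edge} this means that $\pi^{-1}(t_{p/q})$ is a contraction in $M_{q,p}(E)$. By Lemma \ref{lem:examples}, $\pi^{-1}$ is completely contractive as well.
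\end{proof}

It remains to tell the spaces apart.

\begin{proof}[Proof of Corollary \ref{cor:main}]
The spaces are Hilbertian by Lemmas \ref{lem:pairing} and \ref{lem:hilbert}, and their duals were computed above. Call a contraction in $M_{k,l}(E_{p/q})$ \emph{maximal} if no non-zero row or column can be adjoined to it while keeping it a contraction. The element $t_{p/q}$ is maximal, being unitary. By Lemma \ref{lem:examples}, any contraction is a corner of $t_{p/q}\otimes I_N$, after the latter is multiplied by scalar unitaries. A maximal one is then a direct summand, so it is a unitary matrix and $kp=lq$. Hence the ratio $p/q$ is determined by the matrix norms.

By \eqref{eq:euclid}, exactly $2^{n-1}$ fractions give a space of dimension $n$. Finally, the examples recalled after Theorem \ref{thm:main}, other than $R_n$ and $C_n$, are either two-dimensional or not Hilbertian, and in dimension two our spaces are $R_2$ and $C_2$.
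\end{proof}

\end{document}
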